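# Numerical integrators compute the statistics of the Lorenz attractor to full order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a one-step method of order $q$, applied to the classical Lorenz equations with steps at most $h$, reproduces the physical measure of the attractor with error $O(h^q\log(1/h))$. This holds over infinite time, for Lebesgue almost every initial condition in any given compact part of the basin, and for constant, variable or random steps. The result follows from an $\varepsilon\log(1/\varepsilon)$ stability estimate for a class of singular hyperbolic attractors under arbitrary time-dependent perturbations. No shadowing or mixing assumption is used.

## 1. Introduction

Abdulle and Garegnani [AG] motivate their random time step Runge–Kutta method by the Lorenz system
$$y_1'=10(y_2-y_1),\qquad y_2'=y_1(28-y_3)-y_2,\qquad y_3'=y_1y_2-\tfrac83y_3,$$
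for which a computed trajectory soon ceases to approximate the true one. Their convergence theorems, like the classical ones, have constants that grow exponentially with the integration time. This leaves open what a long computation of a chaotic system means. The working assumption is that it gives the right *statistics*, to the order of the method. We prove this, up to one logarithm.

### 1.1 Setting

Let $f$ be a $C^2$ vector field on $\mathbb R^d$ with flow $\varphi_t$, and let $\Lambda$ be a compact attracting set. We assume the following.

- **(H1)** Over $\Lambda$ there is a continuous invariant dominated splitting $E^s\oplus E^{cu}$ with $\dim E^{cu}=2$. The flow contracts $E^s$ and expands area in $E^{cu}$, both exponentially.
- **(H2)** At each equilibrium in $\Lambda$, the eigenvalues on $E^{cu}$ satisfy $\lambda_s<0$ and $\lambda_u>3|\lambda_s|$. The eigenvalues on $E^s$ have real part less than $2\lambda_s$.
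- **(H3)** $E^s$ extends to an invariant, exponentially contracted $C^1$ bundle near $\Lambda$.
- **(H4)** There is a probability measure $\mu$ such that $\frac1T\int_0^T\delta_{\varphi_tx}\,dt\to\mu$ for Lebesgue almost every $x$ in the basin of $\Lambda$.

The classical Lorenz attractor satisfies all four. (H1) follows from Tucker's computer-assisted theorem [Tu] and [MPP]. Its only equilibrium is the origin, where the eigenvalues are approximately $11.83$, $-2.67$ and $-22.83$; this gives (H2). (H3) is proved in [AM1, §§3–5], and (H4) in [Tu, APPV, AM2]. We use nothing else about the Lorenz equations.

Fix a compact subset $K$ of the basin, and an open ball $\Omega$ containing $\Lambda$ and the forward orbit of $K$. Write $W_1$ for the Wasserstein distance, which is dual to the 1-Lipschitz functions.

### 1.2 Results

**Theorem 1.** *Assume (H1)–(H4). There are $C,\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $t\mapsto b(t,\cdot)\in C^2(\Omega)$ be any piecewise continuous family of vector fields with*
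$$\|b(t,\cdot)\|_{C^1(\Omega)}\le\varepsilon,\qquad \|b(t,\cdot)\|_{C^2(\Omega)}\le1 .$$
*Let $x(t)$ solve $x'=f(x)+b(t,x)$ with $x(0)=x$, and put $\nu_T^x=\frac1T\int_0^T\delta_{x(t)}\,dt$.*

*(a) For Lebesgue almost every $x\in K$,*
$$\limsup_{T\to\infty}W_1(\nu_T^x,\mu)\le C\varepsilon\log(1/\varepsilon).$$

*(b) For every 1-Lipschitz $g$ and every $T\ge1$,*
$$\int_K|\nu_T^x(g)-\mu(g)|\,dx\le C\big(\varepsilon+T^{-1/2}\big)\log(1/\varepsilon).$$

Now let $f$ be smooth. A *method of order $q$* is a map $\Psi_s(y)$, smooth in $(s,y)$ for small $s$ and $y$ near $\overline\Omega$, with $\Psi_s=\varphi_s+O(s^{q+1})$. Explicit and implicit Runge–Kutta methods are examples. Given steps $h_k\in(0,h]$ with $t_k=h_0+\dots+h_{k-1}\to\infty$, define
$$Y_{k+1}=\Psi_{h_k}(Y_k),\qquad x(t)=\Psi_{t-t_k}(Y_k)\quad(t_k\le t\le t_{k+1}).$$

**Theorem 2.** *Assume (H1)–(H4) and let $h$ be small.*

*(i) For every step sequence, $x(t)$ satisfies both conclusions of Theorem 1 with $\varepsilon=Ch^q$. The constants do not depend on the sequence.*

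*(ii) Suppose the steps are constant, or i.i.d. and independent of $Y_0$. Then for almost every $Y_0\in K$, almost surely, every smooth $g$ satisfies*
$$\limsup_{n\to\infty}\Big|\frac1n\sum_{k<n}g(Y_k)-\mu(g)\Big|\le C_g\,h^q\log(1/h).$$

Part (ii) covers the method of [AG] with bounded steps, for every noise scale. The long-time statistics have order $q$ even when the noise lowers the finite-time weak order.

The power of $h$ cannot be improved in general. Take Euler's method with constant step for the Lorenz system, and $g(y)=y\cdot f(y)$, so that $\mu(g)=0$. Summing $|Y_{k+1}|^2-|Y_k|^2=2hg(Y_k)+h^2|f(Y_k)|^2$ and applying (ii) to $|f|^2$ shows that the computed mean of $g$ is $-\frac h2\mu(|f|^2)+o(h)$.

### 1.3 Previous results

The problem is surveyed in [SS]. Wang [Wa] proved that invariant measures of suitable schemes accumulate on invariant measures of the equation. This does not single out $\mu$. For the Lorenz system, Frontin and Darmofal [FD] proposed an error model consisting of a discretisation term and a sampling term, and fitted it numerically. Theorem 2(i) proves a bound of that form. Convergence of the computed statistics has also been disputed [Y].

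For uniformly hyperbolic systems there are the differentiability theorems of Ruelle [Ru] and Dolgopyat [Do], and Reich's results on numerical averages over long finite times [Re]. These exclude attractors containing an equilibrium.

For Lorenz flows, continuity of $\mu$ without a rate is known under autonomous perturbations [AS, BR, FS] and under certain random impulses [GV]. The modulus $\varepsilon\log(1/\varepsilon)$ is known for expanding interval maps [Ke] and Lorenz-like skew-product maps [GL]. The entropy inequality of [CYZ] offers a route to qualitative convergence for constant steps, but gives no rate.

I know of no earlier convergence rate for the computed statistics of the Lorenz equations. Theorem 1 appears to be new for this flow even when $b$ does not depend on time.

### 1.4 Idea of the proof

A time-dependent perturbation destroys the neutral flow direction, and with it the reduction to an interval map. Even periodic forcing can produce homoclinic tangencies [TS]. Mass can become exponentially thin along the flow, and a close passage by the equilibrium can turn the thin direction across the flow. Little mass is affected, but the time it needs to become smooth again is unbounded.

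We describe the law of the solution by random densities on surfaces, with roughness $Q$ in one direction and $R\ge Q$ in the other. The quantity $QR^3$ decays until the density is again smooth across the flow. Long recoveries therefore use up thinness, which is produced only at rate $O(\varepsilon)$. So they occupy a fraction $O(\varepsilon)$ of the time (§§3–4). At the other times we integrate by parts against an approximate solution of the Poisson equation (§§5–6).

The decomposition is modelled on the standard pairs of [Do, CD], and the logarithm arises as in [Ke].

**Conventions.** Parameters are fixed in the order $\tau,\mathcal N,\Gamma,p,\eta,r,n_2,R_1,\gamma,\varepsilon_0$. Constants $C,c>0$ may depend on the parameters already fixed. They never depend on $\varepsilon$, $b$ or time.

## 2. Admissible surfaces

For an invertible linear map $B$ and a 2-plane $E$, let $s_1\ge s_2$ be the singular values of $B|_E$, and let $J=s_1s_2$. Let $s_0$ be the norm of the induced map $\mathbb R^d/E\to\mathbb R^d/BE$. On the Grassmannian, the derivative of $E\mapsto BE$ has norm at most $s_0/s_2$. The quantity $1/(s_1s_2^3)=s_1^2/J^3$ is submultiplicative under composition.

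**Lemma 1.** *There is $\tau>0$ such that, for $x\in\Lambda$, $B=D\varphi_\tau(x)$ and $E=E^{cu}_x$,*
$$s_1s_2^3\ge10^3,\qquad s_0\le10^{-3}\min(1,s_2^2).$$

*Proof.* The uniform growth rate of a continuous subadditive cocycle over a compact set is the supremum of its growth rates over ergodic measures [Sc]. Let $\chi_1\ge\chi_2$ be the exponents of an ergodic measure on $E^{cu}$, and let $\chi^s<0$ be its top exponent on $E^s$. It suffices to check that $\chi_1+3\chi_2>0$ and $\chi^s<2\chi_2$.

At an equilibrium this is (H2). For other measures, note that $f\in E^{cu}$ on $\Lambda$, because its stable component is invariant and bounded. By recurrence $f$ has exponent zero. Area expansion then gives $\chi_2=0<\chi_1$. ∎

Choose forward invariant neighbourhoods $U_0\subset U\Subset U'$ of $\Lambda$, with $U_0$ compact and $U,U'$ open. Take $\overline{U'}$ inside $\Omega$, the basin and the domain of (H3). We may assume $\overline{U'}\subset K$.

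Let $F_n$ be the perturbed evolution from time $n\tau$ to $(n+1)\tau$, and put $X_n=x(n\tau)$. Near the forward orbit of $K$, each $F=F_n$ satisfies
$$\|F-\varphi_\tau\|_{C^1}\le C\varepsilon,\qquad\|F\|_{C^2}\le C,\qquad f\circ F=DF\,f+O(\varepsilon).\tag{1}$$

By Lemma 1, the graph $\hat\Lambda$ of $E^{cu}$ is an attracting set for the map $(x,E)\mapsto(\varphi_\tau x,D\varphi_\tau E)$. Its basin is open and projects onto the basin of $\Lambda$. Take a compact neighbourhood $\mathcal N$ of $\hat\Lambda$, lying over $U_0$, that is mapped into its own interior.

By continuity we can take $\mathcal N$ so small that the following holds. If $(x,E),(y,E')\in\mathcal N$, with $y$ close to $x$, and $B$ is close to $D\varphi_\tau(x)$, then
$$s_1s_2^3\ge500,\quad s_0\le\tfrac12,\quad s_2(B,E')\ge0.95\,s_2,\quad \operatorname{dist}(BE,BE')\le\tfrac14s_2\operatorname{dist}(E,E'),\tag{2}$$
where $s_i=s_i(B,E)$.

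An embedded $C^2$ surface $S$, not necessarily connected, is *admissible* if for all $x,y\in S$:

- **(S1)** $(x,T_xS)\in\mathcal N$, and $y-x$ lies in a plane $E$ with $(x,E)\in\mathcal N$;
- **(S2)** $\operatorname{dist}(T_xS,T_yS)\le C_0|x-y|$;
- **(S3)** $\operatorname{dist}(f(x),T_xS)\le C_0\varepsilon$.

Open subsets of admissible surfaces are admissible. From now on $s_i$ and $J$ refer to $DF(x)$ on $T_xS$.

**Lemma 2.** *For suitable constants $C_0$ and $\ell_0$, if $S$ is admissible with diameter at most $\ell_0$, then $F(S)$ is admissible and $|Fx-Fy|\ge0.9\,s_2|x-y|$ on $S$.*

*Proof.* We have $Fy-Fx=B(y-x)$, where $B$ is the mean of $DF$ on the segment and is close to $D\varphi_\tau(x)$. This gives (S1) for $F(S)$ and, by (2), the lower bound.

By (1) and (2), a Lipschitz constant $A$ in (S2) becomes at most $A/2+C$. A bound $A$ for the left side of (S3) becomes at most $A/2+C\varepsilon$. Take $C_0\ge 4C$. ∎

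## 3. Patches

Choose $\Gamma\ge3$ so that $2s_1/L^2$ and $2L/J$ lie in $[\Gamma^{-1},\Gamma]$ whenever $L=|DFv|$ for a unit tangent vector $v$. Put $p=20\log\Gamma$.

The construction starts at a time $n_0$ specified in §4. It also tracks a running sum. Fix a function $G$ with $\|G\|_{C^1(U)}\le C$, and let
$$z_n(x)=\sum_{n_0\le k<n}G(X_k)$$
along the orbit with $X_n=x$. Thus $z_{n+1}\circ F_n=z_n+G$.

**Definition.** A *patch* at time $n$ consists of an admissible surface $S$, a compactly supported $C^1$ probability density $\rho$ on $S$, a $C^1$ unit tangent field $e$, and numbers $1\le Q\le R$, such that
$$|e(x)-e(y)|\le\eta^2Q|x-y|,\qquad\|\zeta(e)\|_{L^p(\rho)}\le Q,\qquad\|\zeta(e^\perp)\|_{L^p(\rho)}\le R.\tag{3}$$
Here $e^\perp$ is a unit tangent vector orthogonal to $e$, and $\zeta=(d\log\rho,\,dz_n)$ is an $\mathbb R^2$-valued 1-form. We also write $\rho$ for the corresponding measure.

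For a patch, put $D=|e\wedge f|$ and $\Delta=\inf_SD$. Define its *potential*, *thinness* and *cost* by
$$\Phi=QR^3,\qquad N=\Big(\varepsilon^{-4p}+\int|D\,\zeta(e^\perp)|^p\,d\rho\Big)^{1/p},\qquad\kappa=\min(1,\varepsilon Q/\Delta^2).$$
The patch is *standard* if $Q\le1/\gamma$ and $\Delta\ge\gamma$.

The divergence theorem and (3) give, for $C^1$ functions $\alpha,v$ on $S$,
$$\Big|\int\alpha\,\partial_ev\,d\rho\Big|\le\sup|v|\Big(\int|\partial_e\alpha|\,d\rho+2Q\sup|\alpha|\Big).\tag{4}$$

**Lemma 3.** *Every patch satisfies $\rho(|f|\le t)\le CQt$ for all $t>0$.*

*Proof.* The equilibria are nondegenerate and finite in number. So it suffices to bound $\rho(B(\sigma,t))$ for a point $\sigma$. The function $\sum_ke_k\,\partial_e\arctan((x_k-\sigma_k)/t)$ is nonnegative, and is at least $1/(2t)$ on that ball. By (4) its integral is at most $CQ$. ∎

### 3.1 Cutting and renormalising

Fix a smooth $\psi\ge0$ supported in $[-\frac23,\frac23]$, with $\sum_j\psi(\cdot-j)=1$ and $\psi^{1-p}|\psi'|^p$ bounded.

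To *cut* a patch with a partition of unity $(\chi_i)$, let $X$ have law $\rho$ and draw an index $i$ with probability $\chi_i(X)$. The conditional law of $X$ given $i$ is proportional to $\chi_i\rho$. A cut changes the conditioning and does not move $X$.

A *cut at scale $\ell$* uses
$$\chi_i(x)=\psi(\varepsilon z_n(x)-i_0)\prod_{k=1}^d\psi(x_k/\ell-i_k),\qquad i\in\mathbb Z^{d+1}.$$
We replace $S$ by the *piece* on which all arguments of $\psi$ lie in $(-1,1)$. The piece has diameter at most $C\ell$, and $z_n$ varies on it by at most $2/\varepsilon$. For a tangent vector $v$ at $x$,
$$\mathbb E\big[|d\log\chi_i(v)|^p\mid X=x\big]^{1/p}\le C\big(|v|/\ell+\varepsilon|\zeta(v)|\big).\tag{5}$$

After a cut, we may push the piece forward and choose a new field $e$. Suppose we then have numbers $1\le Q^\circ\le R^\circ$, depending on $i$, with two properties:

- the Lipschitz bound in (3) holds with $Q^\circ$;
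- $\zeta(e)/Q^\circ$ and $\zeta(e^\perp)/R^\circ$ have $L^p$ norm at most one under the *joint* law of $(X,i)$.

Let $\lambda$ be the maximum of $1$ and their two $L^p$ norms conditional on $i$. Then $Q=\lambda Q^\circ$ and $R=\lambda R^\circ$ define a patch, and
$$\lambda\ge1,\qquad\mathbb E\lambda^p\le3.\tag{6}$$
We call this *renormalising*.

### 3.2 The free step

Primes denote quantities belonging to the new patch.

**Lemma 4.** *Let $\eta$ be small, $Q\ge\eta^{-4}$ and $R\ge Q/\eta$. The following "free step" produces a patch at the next time. Cut at scale $1/(\eta Q)$ and push forward by $F$. Put $L=|DFe|$ and $e'\circ F=DFe/L$. Renormalise with*
$$Q^\circ=m_1Q,\quad R^\circ=m_2R,\qquad m_1=2s_1/L^2,\quad m_2=2L/J,$$
*where $m_1,m_2$ are evaluated at one point of the piece. Moreover,*
$$\mathbb E\Phi'\le\Phi/10,\qquad D'\circ F=(J/L)D+O(\varepsilon),\qquad\mathbb EN'\le N+C(\varepsilon R+Q).\tag{7}$$

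*Proof.* The piece has diameter $O(\eta^3)$, and $e$ varies on it by $O(\eta)$. So $L,s_1,s_2$ are constant on it up to factors $1+O(\eta)$.

On the unit circle of $T_xS$, the map $v\mapsto DFv/|DFv|$ has derivative $J/|DFv|^2$. By (S2),
$$|e'(Fx)-e'(Fy)|\le\big((1+O(\eta))JL^{-2}\eta^2Q+C\big)|x-y|.$$
Now use Lemma 2, the identity $J/s_2=s_1$, and $\eta^2Q\ge\eta^{-2}$. For small $\eta$, the right side is at most $\eta^2m_1Q|Fx-Fy|$.

Since $\rho'\circ F$ is proportional to $\chi_i\rho/J$, we have
$$\zeta'(DFv)=(\zeta+\xi)(v),\qquad\xi=(d\log\chi_i-d\log J,\ dG).$$
By (S2) and (5), the joint $L^p$ norms satisfy
$$\|\xi(e)\|\le C(\eta+\varepsilon)Q,\qquad\|\xi(e^\perp)\|\le C(\eta Q+\varepsilon R).$$
Write $DFe^\perp=(J/L)e'^\perp+te'$, with $|t|\le C$. Then
$$\zeta'(e')=\frac{(\zeta+\xi)(e)}L,\qquad\zeta'(e'^\perp)=\frac LJ(\zeta+\xi)(e^\perp)-\frac tJ(\zeta+\xi)(e).\tag{8}$$
We have $m_1\ge2/L$ and $Q\le\eta R$. Hence both $\zeta'(e')/Q^\circ$ and $\zeta'(e'^\perp)/R^\circ$ have joint norm at most $\frac12+O(\eta)\le1$. Also $1\le Q^\circ\le R^\circ$. So we may renormalise.

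The decisive inequality is
$$m_1m_2^3=\frac{16s_1L}{J^3}\le\frac{16}{s_1s_2^3}\le\frac{16}{500}.$$
With (6), it gives $\mathbb E\Phi'\le\Phi/10$.

The formula for $D'$ follows from (1) and (S3). Together with (8), it shows that $D'\zeta'(e'^\perp)$ differs from $D\zeta(e^\perp)$ by at most $C(\varepsilon R+Q)$ in the joint $L^p$ norm. The inequalities of Jensen and Minkowski then give the bound on $\mathbb EN'$. ∎

### 3.3 Four moves

From each patch we make exactly one of the following moves.

**(F) Free move: $R>R_1$, $R\ge Q/\eta$ and $Q\ge\eta^{-4}$.** Make one free step.

**(W) Whitney move: $R>R_1$, $R\ge Q/\eta$ and $Q<\eta^{-4}$.** Put
$$\omega=(|f|^2+r^2)^{1/2},\qquad n_1=\Big\lfloor\frac{\log(1/r)}{10\log\Gamma}\Big\rfloor .$$
First make a *Whitney cut*: use $\chi_j=\psi(\log_2\omega-j)$, keep $e$, and renormalise with $Q^\circ=\eta^{-5}2^{-j}$ and $R^\circ=2R$.

This is legitimate. Given $X$, the $L^p$ norm of $d\log\chi_j$ is at most $C/\omega$. Moreover $Q^\circ\ge c\eta^{-5}\ge cQ/\eta$, and $R_1$ is chosen after $r$.

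Call the resulting patch $P^0$. Make free steps $P^0\to P^1\to\cdots$, and stop at the first standard $P^i$ with $i\ge1$, or else at $i=n_1$.

*These free steps are allowed.* The ratio $R/Q$ starts above $\eta^5rR_1$ and loses at most a factor $\Gamma^2$ per step. So it stays above $1/\eta$ if $R_1$ is large.

Suppose $k<n_1$ is the first index with $Q_k<\eta^{-4}$, and that none of $P^1,\dots,P^k$ is standard. Since $Q_{i+1}\ge Q_i/\Gamma$,
$$Q_i\le\eta^{-4}r^{-1/10}\qquad(i\le k).\tag{9}$$
We show by induction that
$$Q_i\inf_{P^i}|f|\ge\eta^{-5}/4\qquad(i\le k).\tag{10}$$
On $P^0$ we have $Q_0\omega\ge\eta^{-5}/2$. By (9) this forces $\omega\ge2r$, so $|f|\ge\omega/2$. This proves (10) for $i=0$.

Assume (10) for some $i<k$. By (9), $|f|\ge r^{1/10}$ on $P^i$. The piece cut from $P^i$ has diameter at most $C\eta^4\inf|f|$, so $D/|f|$ varies on it by $O(\eta)$.

Suppose $D/|f|\ge\sqrt\eta$ somewhere on the piece. Then (7) and (9) give $\Delta_{i+1}\ge r$ and $Q_{i+1}\le1/r$, for small $r$ and $\varepsilon$. We shall take $\gamma\le r$, so $P^{i+1}$ would be standard, which is excluded.

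Hence $f/|f|=\pm e+O(\sqrt\eta)$ on the piece. By (1), $|f\circ F|\ge\frac12L|f|$, with $L$ evaluated at the chosen point. Since $Q_{i+1}\ge2Q_i/L$, we obtain (10) for $i+1$.

Finally, $f$ is bounded, so (10) at $i=k$ contradicts $Q_k<\eta^{-4}$ when $\eta$ is small.

*The potential decreases.* Lemma 3 and $\omega\ge r$ give $\|1/\omega\|_{L^{p/(p-4)}(\rho)}\le Cr^{-4/p}$, with $C$ independent of $r$. By Hölder's inequality and (6), $\mathbb E\Phi(P^0)\le Cr^{-4/p}\Phi$. By (7), the final patch therefore satisfies
$$\mathbb E[\Phi';\text{ not standard}]\le Cr^{-4/p}10^{-n_1}\Phi\le\Phi/2$$
for small $r$. Here we used $4/p=0.2/\log\Gamma$ and $(\log10)/10>0.2$.

**(T) Turn: $R_1<R<Q/\eta$.** Cut at scale $1/R$ and push forward $n_2$ times. No patch is assigned to the intermediate times.

Let $s_1\ge s_2$ be the singular values of the $n_2$-step derivative on the tangent plane at one point of the piece. Let $e_0$ be a unit vector along the major axis of the image ellipse. Let $e'$ be the normalised projection of $e_0$ onto the tangent planes of the image. Its Lipschitz constant is at most $C$.

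If $R_1$ is large in terms of $n_2$, then Lemma 2 applies at every step and the derivative is almost constant on the piece. The pullbacks of $e'$ and $e'^\perp$ then have lengths at most $2/s_1$ and $2/s_2$. By (5), the pullback of $\zeta'$ has joint $L^p$ norm at most $CR+O_{n_2}(1)\le2CR$.

So we may renormalise with $Q^\circ=CR/s_1$ and $R^\circ=CR/s_2$, where $C$ does not depend on $n_2$. By (2) and submultiplicativity,
$$\mathbb E\Phi'\le C\,500^{-n_2}R^4\le C\eta^{-1}500^{-n_2}\Phi\le\Phi/2$$
for large $n_2$. We now fix $n_2$, and then $R_1$.

**(B) Bounded move: $R\le R_1$.** By Lemma 3 there is a constant $t>0$ with $\rho(|f|\le t)\le\frac14$. Cut at a small fixed scale and push forward once. At one point of the image choose a unit tangent vector orthogonal to $f$, and project it as in (T) to obtain $e'$. Renormalise with $Q^\circ=R^\circ$ equal to a large constant.

With probability at least $\frac34$, the piece contains a point where $|f|>t$, and then $\Delta'\ge ct$. By (6), $\lambda\le2$ with probability at least $\frac34$. We can therefore fix $\gamma\le r$ so that the new patch is standard with probability at least $\frac12$. Also $\mathbb E\Phi'\le C_1$ for a constant $C_1$.

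Every move lasts between $1$ and $C$ time steps. The expected sum of the potentials of the patches it produces is at most $C\Phi$.

## 4. The average cost is $O(\varepsilon)$

Start from any patch, and count time from there. Make moves until the first positive time $\bar n$ at which the patch is standard. We call this an *excursion*. At times without a patch, set $\Phi_n=0$ and $\kappa_n=1$.

**Lemma 5.** *The time $\bar n$ is almost surely finite, and there is $\theta<1$ such that*
$$\mathbb E\sum_{n\le\bar n}\theta^{-n}\Phi_n\le C\Phi_0 .$$

*Proof.* Since $\Phi\ge1$, the estimates of §3.3 give a constant $\theta_0<1$ such that every move satisfies
$$\mathbb E[\Phi'+4C_1;\text{ not standard}]\le\theta_0(\Phi+4C_1).$$
For move (B), the left side is at most $3C_1$.

Thus the probability of making more than $j$ moves, and the expected sum of potentials in move $j+1$, are both at most $C\theta_0^j\Phi_0$. Moves have bounded length, so any $\theta$ close enough to $1$ works. ∎

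Whenever an excursion ends, we reset $R$ to $N/\gamma$ before starting the next one. This preserves (3), because $\Delta\ge\gamma$. It changes neither $N$ nor $\kappa$.

The next lemma makes precise the statement that long recoveries use up thinness.

**Lemma 6.** *There is $a>0$ such that every excursion from a standard patch with $R=N/\gamma$ satisfies*
$$\mathbb E\Big[(N_{\bar n}/N_0)^{1/2}\exp\Big(a\sum_{n<\bar n}\kappa_n\Big)\Big]\le1+C\varepsilon .$$

*Proof.* Put
$$Z_n=N_0^{-3}\sum_{k\le n}\theta^{-k}\Phi_k,\qquad Z=Z_{\bar n}.$$
Then $Z\ge1$, and $\mathbb EZ\le C$ by Lemma 5.

*The event $Z\le\varepsilon^{-2}$.* We claim that, as long as $n<\bar n$ and $Z_n\le\varepsilon^{-2}$,
$$R_n\Delta_n\ge N_0,\tag{11}$$
and the next step is a free step, possibly preceded by a Whitney cut.

Inequality (11) holds at $n=0$. Suppose it holds at $n$. We have $\Delta_n\le C$, $N_0\ge\varepsilon^{-4}$ and $Q_nR_n^3\le\varepsilon^{-2}N_0^3$. Hence
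$$R_n\ge cN_0\ge c\varepsilon^{-4},\qquad Q_n\le C\varepsilon^{-2},\qquad\Delta_n\ge\varepsilon^{2/3}.$$
The first two bounds exclude moves (T) and (B). The third absorbs the $O(\varepsilon)$ term in (7), so that $\Delta_{n+1}\ge\frac12(J/L)\Delta_n$. Since $R_{n+1}\ge2(L/J)R_n$, the claim follows.

A Whitney cut increases the expectation of $N$ by at most $C$, because $D\le\omega$. It multiplies the expectations of $Q$ and $R$ by at most $C$. At the times covered by the claim, (7) and $R_n\ge cN_0$ therefore bound the conditional expectation of $N_{n+1}-N_n$ by
$$C(\varepsilon R_n+Q_n)\le C\varepsilon N_0\cdot\Phi_n/N_0^3 .$$
Sum these increments until time $\bar n$ or until $Z_n$ exceeds $\varepsilon^{-2}$. Since $N_n\ge0$, we obtain
$$\mathbb E[N_{\bar n}/N_0;\ Z\le\varepsilon^{-2}]\le1+C\varepsilon .$$

On the same event, (11) gives $\kappa_n\le\min(1,C\varepsilon\theta^nZ)$, so $\sum\kappa_n\le C\log(1+C\varepsilon Z)$. For small $a$ this yields $\exp(2a\sum\kappa_n)\le1+C\varepsilon Z$. By the Cauchy–Schwarz inequality, the event contributes at most $1+C\varepsilon$.

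*The event $Z>\varepsilon^{-2}$.* We always have
$$\theta^{-\bar n}R_{\bar n}^3\le ZN_0^3,\qquad N_{\bar n}\le\varepsilon^{-4}+CR_{\bar n}.$$
These give $N_{\bar n}/N_0\le CZ^{1/3}$ and $N_{\bar n}/R_{\bar n}\le C\varepsilon^{-4}$. Take $a\le\frac1{18}\log(1/\theta)$. Then, on this event,
$$\Big(\frac{N_{\bar n}}{N_0}\Big)^{1/2}\exp(a\bar n)\le\Big(\frac{N_{\bar n}}{N_0}\Big)^{1/3}\Big(\frac{N_{\bar n}}{R_{\bar n}}\Big)^{1/6}Z^{1/18}\le C\varepsilon^{-2/3}Z^{1/6}\le C\varepsilon Z .$$
So the event contributes at most $C\varepsilon$. ∎

For a $C^1$ probability density $\rho_0$ on $\mathbb R^d$, put $I(\rho_0)=\|\nabla\log\rho_0\|_{L^p(\rho_0)}$.

**Proposition 7.** *Let $X_0$ have a density $\rho_0$ supported in $K$, with $I=I(\rho_0)<\infty$. There are a time $n_0\le C\log(1/\varepsilon)$, a filtration $(\mathcal F_n)_{n\ge n_0}$ on an enlarged probability space, and adapted variables $\kappa_n\in[0,1]$, such that for $n\ge n_0$:*

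1. *$X_n\in U_0$. If $\kappa_n<1$, the law of $X_n$ given $\mathcal F_n$ is that of a patch of cost $\kappa_n$.*
2. *Given $\mathcal F_n$, the value $z_n(X_n)$ is confined to an interval of length $C/\varepsilon$.*
3. *The costs satisfy*
$$\mathbb E\sum_{n_0\le k<n}\kappa_k\le C\Big(\varepsilon n+\log\frac{1+I}\varepsilon\Big),\qquad\limsup_{n\to\infty}\frac1n\sum_{n_0\le k<n}\kappa_k\le C\varepsilon\quad\text{a.s.}$$

*Proof.* We first construct the initial patch. Cut $\rho_0$ in $\mathbb R^d$ at scale $\varepsilon^{A}$, omitting the factor involving $z$. Here $A$ is a large constant. For each box choose a plane $E$ so that all pairs $(x,E)$ lie in a fixed compact subset of the basin of $\hat\Lambda$. Condition also on the component of $X_0$ orthogonal to $E$.

This gives a random density on a flat surface. The $L^p$ norm $I'$ of its logarithmic gradient satisfies $(\mathbb EI'^p)^{1/p}\le I+C\varepsilon^{-A}$.

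After a bounded number of steps, (S1) holds. The two recursions in the proof of Lemma 2 then give (S2) and (S3) by a time $n_0\le C\log(1/\varepsilon)$. Choose $A$ so large that all these images have diameter at most $\varepsilon$. Taking $e$ to be the normalised projection of a fixed tangent vector, we obtain a patch with $Q=R=C^{n_0}(1+I')$. Hence
$$\mathbb E\log\Phi_{n_0}\le C\log((1+I)/\varepsilon).$$

Now run successive excursions. Let $\mathcal F_n$ record the initial conditioning and the indices drawn in reaching time $n$. Statements 1 and 2 hold by construction.

By Lemma 5, the first excursion satisfies $\mathbb E[N_{\bar n}^{1/2}\exp(a\bar n)\mid\mathcal F_{n_0}]\le C\varepsilon^{-2}\Phi_{n_0}$. Apply Lemma 6 to the next $n$ excursions. The ratios of thinness telescope, $N\ge1$, and each excursion lasts at least one step. Therefore
$$\mathbb E\Big[\exp\Big(a\sum_{n_0\le k<n}\kappa_k\Big)\Bigm|\mathcal F_{n_0}\Big]\le C\varepsilon^{-2}\Phi_{n_0}\exp(C\varepsilon n).$$
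Jensen's inequality gives the first bound in statement 3. Markov's inequality and the Borel–Cantelli lemma give the second. ∎

## 5. An approximate Poisson equation

For $u\in C^1(U)$, define the seminorm
$$[u]=\operatorname{osc}_Uu+\sup_U|f\cdot\nabla u|+\sup_U\|du|_{E^s}\| .$$
It imposes no bound on the derivative in the remaining direction. By (H3), $[u\circ\varphi_t]\le C[u]$ for all $t\ge0$.

**Lemma 8.** *Let $0\le t\le\tau$, and let $\Theta$ be a map with $\|\Theta-\varphi_t\|_{C^1}\le C\varepsilon$ and $\|\Theta\|_{C^2}\le C$. Let $\vartheta\in C^1(\mathbb R)$ satisfy $|\vartheta|,|\vartheta'|\le1$. In the setting of Proposition 7,*
$$\Big|\mathbb E\big[(u\circ\Theta-u\circ\varphi_t)(X_n)\,\vartheta(z_n(X_n))\mid\mathcal F_n\big]\Big|\le C[u]\,\kappa_n .$$

*Proof.* The case $\kappa_n=1$ is trivial. Otherwise we have a patch with $\Delta\ge\sqrt\varepsilon$. Subtracting a constant, assume $|u|\le[u]$.

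Put $\Theta_s=\varphi_t+s(\Theta-\varphi_t)$, and let $\Pi$ be the orthogonal projection with kernel $E^s(\Theta_sx)$. Planes in $\mathcal N$ are uniformly transverse to $E^s$, and $D\varphi_t$ preserves both $E^s$ and $f$. With (S3), this gives
$$|\Pi D\Theta_se\wedge\Pi f(\Theta_s)|\ge cD-C\varepsilon\ge c'\Delta .$$
We can therefore write
$$\Theta-\varphi_t=\alpha\,D\Theta_se+\beta f(\Theta_s)+v^s,\qquad v^s\in E^s(\Theta_s).$$
Cramer's rule, (H3) and (3) give
$$|\alpha|+|\beta|+|v^s|\le C\varepsilon/\Delta,\qquad|\partial_e\alpha|\le C\varepsilon Q/\Delta^2 .$$
Thus $\partial_s(u\circ\Theta_s)=\alpha\,\partial_e(u\circ\Theta_s)+O([u]\varepsilon/\Delta)$.

Multiply by $\vartheta(z_n)$ and apply (4) to the coefficient $\alpha\vartheta(z_n)$, using $\int|\partial_ez_n|\,d\rho\le Q$. The result is $O([u]\varepsilon Q/\Delta^2)$. Integrate over $s\in[0,1]$. ∎

Fix $T_0$ such that $\varphi_t(U')\subset U_0$ for $t\ge T_0$. Let $k_\delta$ be the standard mollifier of radius $\delta$, so that $I(k_\delta)=C/\delta$. Define
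$$A_Tu=\frac1T\int_{T_0}^{T_0+T}u\circ\varphi_t\,dt,\qquad M_\delta u=k_\delta*u .$$
The function $A_Tu$ is defined on $U'$ and depends only on $u|_{U_0}$. Its derivatives along $f$ and along $E^s$ are at most $C[u]/T$.

Apply Proposition 7 with $b=0$, $G=0$ and parameter $\delta\le\varepsilon_0$. Apply Lemma 8 to the maps $\Theta=\varphi_t+y$ with $|y|\le\delta$. For $\rho_0$ supported in $U'$ and $T\ge1$, we get
$$\Big|\int A_T(u-M_\delta u)\,d\rho_0\Big|\le C[u]\Big(\delta+\frac1T\log\frac{1+I(\rho_0)}\delta\Big).\tag{12}$$

**Lemma 9.** *For each $\beta>0$ there is $C_\beta$ with the following property. If $\rho_0,\rho_1$ are supported in $U'$, with $I(\rho_i)\le I$, and $T\ge C_\beta\log(2+I)$, then*
$$\Big|\int A_Tu\,d\rho_0-\int A_Tu\,d\rho_1\Big|\le\beta[u].$$

*Proof.* Normalise so that $[u]\le1$ and $|u|\le1$. Fix a small $\delta$ and put $\bar u=M_\delta u$. This function has Lipschitz constant at most $C/\delta$ on $U_0$.

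By (H4) and dominated convergence, $A_{T_1}\bar u\to\mu(\bar u)$ in $L^1(U')$ as $T_1\to\infty$, uniformly in $u$. We can therefore fix $T_1=T_1(\delta)$ so that $v=A_{T_1}\bar u$ satisfies
$$[v]\le3,\qquad|M_\delta v-\mu(\bar u)|\le\delta\quad\text{on }U_0 .$$

In $\int A_Tu\,d\rho_i$, replace $u$ successively by $\bar u$, by $v$, by $M_\delta v$ and by $\mu(\bar u)$. The first and third replacements are controlled by (12). The second is an average of time shifts and costs at most $C(T_0+T_1)/T$. The total error is at most
$$C\delta+\frac CT\Big(T_0+T_1+\log\frac{1+I}{\delta}\Big).$$
Choose $\delta$ small, and then $C_\beta$ large. ∎

**Proposition 10.** *Let $[g]\le C$. For small $\varepsilon$ there are a constant $\bar g$ and functions $u,v$, all independent of $b$, such that on $U_0$*
$$g=\bar g-f\cdot\nabla u+(v-M_\varepsilon v)+O(\varepsilon),\qquad[u]\le C\log(1/\varepsilon),\quad[v]\le C.\tag{13}$$

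*Proof.* Let $\mathcal P=M_\varepsilon A_T$, where $T$ is a large multiple of $\log(1/\varepsilon)$. We claim that $[\mathcal Pw]\le\frac12[w]$ for all $w$.

Lemma 9, applied to translates of $k_\varepsilon$, gives $\operatorname{osc}\mathcal Pw\le\beta[w]$.

For the derivatives we use Friedrichs' commutator argument. Fix $x\in U$. Let the vector field $Y$ be either $f$, or the orthogonal projection onto $E^s$ of a fixed unit vector in $E^s(x)$. With $\tilde w=A_Tw$, integration by parts gives
$$Y(x)\cdot\nabla\mathcal Pw(x)=M_\varepsilon(Y\cdot\nabla\tilde w)(x)+\int\tilde w(y)\operatorname{div}_y\!\big[k_\varepsilon(x-y)(Y(y)-Y(x))\big]\,dy .$$
The first term is $O([w]/T)$.

The kernel in the second term has mean zero. Replacing $Y(y)-Y(x)$ by $DY(x)(y-x)$ changes it by $o(1)$ in $L^1$ as $\varepsilon\to0$, uniformly in $x$. The new kernel is a rescaling of a mean-zero function supported in the unit ball, with bounded $C^1$ norm. Adding and subtracting a multiple of $k_{2\varepsilon}(x-\cdot)$ writes it as $C(\rho_0-\rho_1)$, with $I(\rho_i)\le C/\varepsilon$.

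By Lemma 9 the second term is therefore at most $(C\beta+o(1))[w]$. Taking $\beta$ small proves the claim.

Choose $m$ with $2^{-m}\le\varepsilon$, and put $w=\sum_{j<m}\mathcal P^jg$. Then $[w]\le C$, and $\mathcal P^mg=\bar g+O(\varepsilon)$ for a constant $\bar g$. With $v=A_Tw$,
$$g=\mathcal P^mg+(w-A_Tw)+(v-M_\varepsilon v).$$
Finally, let
$$u=\frac1T\int_{T_0}^{T_0+T}\!\int_0^tw\circ\varphi_s\,ds\,dt .$$
Then $f\cdot\nabla u=A_Tw-w$ and $[u]\le CT$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

Enlarge $K$ slightly, and give $X_0$ a fixed density with finite $I$ that is bounded below on the original $K$. Let $g$ be $C^1$ and 1-Lipschitz, and subtract a constant so that it vanishes somewhere on $\Lambda$. Write $l=\log(1/\varepsilon)$.

Apply Proposition 7 with $G=\int_0^\tau g\circ\varphi_t\,dt$. Then
$$\int_{n\tau}^{(n+1)\tau}g(x(t))\,dt=G(X_n)+O(\varepsilon).\tag{14}$$
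With $\bar g,u,v$ from Proposition 10, define for $n\ge n_0$
$$\xi_n=G(X_n)-\tau\bar g+u(X_{n+1})-u(X_n),\qquad\Xi_n=\sum_{n_0\le k<n}\xi_k .$$
Integrating (13) along the exact flow gives
$$\xi_n=(u\circ F_n-u\circ\varphi_\tau)(X_n)+\int_0^\tau(v-M_\varepsilon v)(\varphi_tX_n)\,dt+O(\varepsilon).$$
So $|\xi_n|\le Cl$. By Lemma 8, whenever $|\vartheta|,|\vartheta'|\le1$,
$$\big|\mathbb E[\xi_n\,\vartheta(z_n(X_n))\mid\mathcal F_n]\big|\le Cl(\kappa_n+\varepsilon).\tag{15}$$
Also, with $y_n=z_n(X_n)-(n-n_0)\tau\bar g$,
$$|\Xi_n-y_n|\le Cl.\tag{16}$$

*(a)* Put $\hat\Xi_n=\mathbb E[\Xi_n\mid\mathcal F_n]$. By (16) and statement 2 of Proposition 7, $|\Xi_n-\hat\Xi_n|\le C/\varepsilon$. Hence
$$\hat\Xi_{n+1}-\hat\Xi_n-\mathbb E[\xi_n\mid\mathcal F_n]$$
is a bounded sequence of martingale differences. Its averages tend to zero almost surely.

By (15) with $\vartheta=1$ and statement 3 of Proposition 7, $\limsup|\Xi_n|/n\le C\varepsilon l$ almost surely. By (14) and (16),
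$$\limsup_{T\to\infty}|\nu_T^x(g)-\bar g|\le C\varepsilon l\qquad\text{for almost every }x\in K.$$

The constant $\bar g$ does not depend on $b$. Taking $b=0$ and using (H4) gives $|\bar g-\mu(g)|\le C\varepsilon l$.

Modulo constants, the 1-Lipschitz functions on $\overline\Omega$ form a compact set in the uniform norm. Applying the estimate to a countable dense family of $C^1$ functions in this set proves (a).

*(b)* Fix $n>n_0$. Let $s=l\sqrt n$ and $V(y)=(y^2+s^2)^{1/2}$, so that $|V'|\le1$ and $|V''|\le1/s$. By Taylor's formula and (16),
$$V(\Xi_{k+1})-V(\Xi_k)\le\xi_kV'(y_k)+Cl^2/s .$$
Take expectations, and use (15) and statement 3 of Proposition 7. This gives
$$\mathbb E|\Xi_n|\le s+Cl(\varepsilon n+l)+Cl^2n/s\le Cl\,(\varepsilon n+\sqrt n+l).$$
Together with (14), (16) and $n_0\le Cl$, we obtain
$$\mathbb E|\nu_T^{X_0}(g)-\mu(g)|\le C\big(\varepsilon l+l/\sqrt T+l^2/T\big).$$
If $l\le\sqrt T$, the last term is at most the middle one. If $l>\sqrt T$, statement (b) is trivial. General Lipschitz $g$ follow by approximation. ∎

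### Proof of Theorem 2

*(i)* On $[t_k,t_{k+1})$, the interpolant solves $x'=f(x)+b(t,x)$ with
$$b(t,\cdot)=(\partial_s\Psi_s)\circ\Psi_s^{-1}-f,\qquad s=t-t_k .$$
The right side is smooth in $(s,y)$ and vanishes to order $q$ at $s=0$. Its $C^2(\Omega)$ norm is therefore at most $Ch^q$, and Theorem 1 applies.

*(ii)* By Fubini's theorem, for almost every $Y_0$, conclusion (a) holds almost surely in the steps.

Put $\mathcal L=f\cdot\nabla$ and $a_j=\mathbb Eh_k^j$, so that $a_j\le a_1h^{j-1}$. By the strong law for bounded martingale differences, and separability, almost surely
$$\frac1n\sum_{k<n}(h_k^j-a_j)\,w(Y_k)\to0$$
for all $j$ and all continuous $w$.

Let $\nu$ be a limit point of $\frac1n\sum_{k<n}\delta_{Y_k}$. For smooth $w$,
$$w(Y_{k+1})-w(Y_k)=\sum_{j=1}^q\frac{h_k^j}{j!}\mathcal L^jw(Y_k)+O_w(h_k^{q+1}).$$
Averaging over $k$ gives
$$\nu(\mathcal Lw)=-\sum_{j=2}^q\frac{a_j}{j!\,a_1}\,\nu(\mathcal L^jw)+O_w(h^q).$$
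Each $\mathcal L^jw$ is again of the form $\mathcal L\tilde w$. Iterating the identity therefore gives $\nu(\mathcal Lw)=O_w(h^q)$ for every smooth $w$.

Similarly,
$$\int_{t_k}^{t_{k+1}}g(x(t))\,dt=\sum_{j=1}^q\frac{h_k^j}{j!}\mathcal L^{j-1}g(Y_k)+O_g(h_k^{q+1}).$$
Along the subsequence defining $\nu$, the continuous-time averages of $g$ are thus $\nu(g)+O_g(h^q)+o(1)$. Part (i) now gives $|\nu(g)-\mu(g)|\le C_gh^q\log(1/h)$. ∎

## 7. What is not proved

I do not know whether the logarithm can be removed for the Lorenz system. The theorems bound all limit points of the time averages; for arbitrary forcing, the averages need not converge. The step sequence must be chosen independently of the computed state, and arithmetic is assumed exact. Rounding errors are not small in $C^1$ and are not covered.
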